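\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\sph}{S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Normal cycles of WDC sets]{A short construction of the normal cycle of a WDC set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pokorn\'y and Rataj that compact WDC sets have normal cycles. It also covers compact locally WDC sets, and so all compact domains with d.c.\ boundary. The cycle is a limit of level sets of the length of a mollified gradient, and the local Gauss--Bonnet formula comes from classical Morse theory. The theory of Monge--Amp\`ere functions is not used, and a direct packing argument replaces the theorems of Ewald--Larman--Rogers and Pavlica--Zaj\'\i\v cek.
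\end{abstract}

\maketitle

\section{Introduction}

The curvature measures of a smooth compact domain in $\R^d$ are integrals of universal differential forms over its outer unit normal bundle. For a singular set, this bundle is replaced by an integral current, the normal cycle. Z\"ahle \cite{Z86} constructed it for sets with positive reach. Fu \cite{Fu94} constructed it for subanalytic sets, and showed that it is always determined by the Euler characteristics of the intersections of the set with halfspaces.

Pokorn\'y and Rataj \cite{PR} introduced WDC sets, the weakly regular sublevel sets of differences of convex functions (d.c.\ functions). Our aim is a simpler proof of their main result \cite[Theorem~1.2]{PR} and of its local version \cite[Section~8]{PR}. The definitions, which are those of \cite{PR}, are recalled in Sections~\ref{S-WDC} and~\ref{S-cycles}.

\begin{theorem}\label{T1}
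Every compact WDC subset of $\R^d$ has a normal cycle.
\end{theorem}

\begin{theorem}\label{T2}
The same holds for every compact locally WDC set, and for every compact domain with d.c.\ boundary.
\end{theorem}

The proof in \cite{PR} has three parts. A determinant identity shows that d.c.\ functions are Monge--Amp\`ere in the sense of \cite{Fu89}. Fu's theory of auras \cite{Fu94} then provides a Legendrian cycle and a Gauss--Bonnet formula, both for the set and for its intersections with halfspaces, and these cycles are compared. The comparison needs to know that the tangent hyperplanes of a d.c.\ graph form a null set. This is obtained from the proof of a theorem of Pavlica and Zaj\'\i\v cek \cite{PZ}, which rests on the work of Ewald, Larman and Rogers \cite{ELR} on segments in convex surfaces.

The last part was sharpened in \cite{FPR}. A detailed proof of the Gauss--Bonnet formula for auras, and a correction to the intersection step, appear in \cite{PRZ}. Recently Cohen-Steiner and Commaret \cite{CC} used persistent homology to prove a continuity theorem for normal cycles, and showed that it applies to suitable smooth approximations of a WDC set. Their definition of a normal cycle does not include the support condition \eqref{touch} below, which is part of the definition in \cite{PR} and is proved here.

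We proceed as follows. Write the set as $A=\{f=0\}$, where $f=g-h\geq0$ with $g,h$ convex, and $f$ is steep just outside $A$. For mollifications $f_j$ of $f$, the normal cycle will be a limit of the smooth manifolds
$$\{(x,\nabla f_j(x)):\ x\text{ near }A,\ |\nabla f_j(x)|=1\}.$$
The points of such a manifold lying over $-v\in\sph$ are the critical points of $f_j(x)+x\cdot v$, so Morse theory counts them. The count is the right one because, near $A$, the set $\{f(x)+x\cdot v\leq t\}$ deforms onto $A\cap\{x\cdot v\leq t\}$. No cycle has to be built for this intersection. Delta-convexity enters only through two lemmas in Section~\ref{S-est}, an area bound and the statement on tangent hyperplanes. Each is proved directly by comparing $g-h$ with $g+h$. From the theory of currents we need only slicing and the Federer--Fleming compactness theorem.

Several ideas are borrowed. Obtaining a normal cycle by compactness from smooth approximations and identifying it by Morse theory goes back to Fu \cite{Fu94}; see also \cite{Nic,CC}. Cutting the gradient graph of an aura at a fixed length of the gradient also comes from his theory (cf.\ \cite{Fu94,FPR}). Lemma~\ref{L-tangent} uses a maximal packing by Macbeath regions \cite{Mac}, a device of \cite{ELR}. What makes it short is that, in the space of affine functions, dilated translates of these regions already cover the tangent hyperplanes of $g-h$, so no cap covering is needed. Other debts are noted where they occur.

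\section{Preliminaries}\label{S-prel}

We write $B(x,r)$ for a closed ball and $\Ha^k$ for Hausdorff measure. For $(v,t)\in\sph\times\R$ put
$$\ell_{v,t}(x)=x\cdot v-t,\qquad H_{v,t}=\{\ell_{v,t}\leq0\}.$$
``Almost all $(v,t)$'' refers to $\Ha^d$. The Euler characteristic $\chi$ of a compact set is taken in rational \v Cech cohomology, when this is finite-dimensional. By the Mayer--Vietoris sequence, $\chi(X\cup Y)=\chi(X)+\chi(Y)-\chi(X\cap Y)$ for compact $X,Y$ whenever the right side is defined. Singular homology would give the same results, see Remark~\ref{R-ENR}.

Let $\partial^*f$ be the Clarke subdifferential of a locally Lipschitz function $f$. We call $x$ {\it critical} if $0\in\partial^*f(x)$. We use the following facts from \cite[Chapter~2]{Cl}.
\begin{enumerate}
\item[(C1)] The sets $\partial^*f(x)$ are nonempty, compact, convex and locally uniformly bounded, and the graph of $\partial^*f$ is closed.
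\item[(C2)] $\partial^*(f+g)\subset\partial^*f+\partial^*g$, and $\partial^*(\lambda f)=\lambda\partial^*f$ for $\lambda\in\R$. Local minima are critical. For convex or smooth $f$, $\partial^*f$ is the usual subdifferential or gradient.
\item[(C3)] If $\gamma$ is a smooth curve, then for almost all $s$ we have $(f\circ\gamma)'(s)=u\cdot\gamma'(s)$ with some $u\in\partial^*f(\gamma(s))$.
\end{enumerate}

Throughout, $f_j=f*\rho_j$, where $\rho_j$ is a smooth probability density supported in $B(0,1/j)$. Then $f_j\to f$ locally uniformly. Since $\nabla f_j(x)$ is an average of $\nabla f$ over $B(x,1/j)$, (C1) shows that along any subsequence
\begin{equation}\label{moll}
x_j\to x,\quad\nabla f_j(x_j)\to u\quad\Longrightarrow\quad u\in\partial^*f(x).
\end{equation}

We also need a standard deformation lemma (cf.\ \cite[Lemma~3.1]{PRZ}), and include its usual proof.

\begin{lemma}\label{L-def}
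Let $F$ be locally Lipschitz on an open set $U\subset\R^d$, and let $a<b$ and $c>0$. Suppose that $\{F\leq b\}$ is compact, and that $|u|>c$ whenever $a<F(x)\leq b$ and $u\in\partial^*F(x)$. Then there is a strong deformation retraction $(\Phi_s)$ of $\{F\leq b\}$ onto $\{F\leq a\}$ with
\begin{equation}\label{descent}
F(\Phi_s(x))\leq F(x)-c\,|\Phi_s(x)-x|.
\end{equation}
\end{lemma}

By (C1), a suitable $c$ exists whenever $\{F\leq b\}$ is compact and $F$ has no critical value in $[a,b]$.

\begin{proof}
The set $O$ of points $x$ with $F(x)>a$ and $\partial^*F(x)\cap B(0,c)=\emptyset$ is open. For $x\in O$, separation gives a unit vector $e$ with $u\cdot e<-c$ for all $u\in\partial^*F(x)$, and the same $e$ works near $x$. A partition of unity yields a smooth field $X$ on $O$ with $|X|\leq1$ and $u\cdot X(x)<-c$ for $u\in\partial^*F(x)$. By (C3), $F$ decreases at rate at least $c$ along its trajectories. So the trajectory from $x\in\{a<F\leq b\}$ lives for a time $\tau(x)\leq(F(x)-a)/c$ and converges to a point of $\{F\leq b\}\setminus O$, where $F=a$. For $0\leq s\leq(b-a)/c$, let $\Phi_s(x)$ follow the trajectory and then rest at its limit. If $F(x)\leq a$, put $\tau(x)=0$ and $\Phi_s(x)=x$. Then \eqref{descent} holds.

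As $\Phi$ is $1$-Lipschitz in $s$, it remains to show that each $\Phi_s$ is continuous at each $x_0$. This is clear if $s=0$ or $s<\tau(x_0)$. Otherwise, given $\eps>0$, choose $r$ with $r=0$ or $r<\tau(x_0)$ such that $F(\Phi_r(x_0))<a+c\eps$. As $\Phi_r$ is continuous at $x_0$, we have $F\circ\Phi_r<a+c\eps$ near $x_0$, hence $|\Phi_s-\Phi_r|\leq\eps$ there. Thus $\limsup_{x\to x_0}|\Phi_s(x)-\Phi_s(x_0)|\leq2\eps$.
\end{proof}

\section{WDC sets and auras}\label{S-WDC}

A function on $\R^d$ is {\it d.c.} if it is the difference of two finite convex functions.

\begin{definition}
A compact set $A\subset\R^d$ is {\it WDC} if $A=\{f\leq c\}$, where $f$ is d.c.\ and $c$ is a {\it weakly regular value}: for some $\eta>0$, we have $|u|\geq\eta$ whenever $c<f(x)<c+\eta$ and $u\in\partial^*f(x)$. A set is {\it locally WDC} if near each of its points it coincides with a WDC set.
\end{definition}

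We work with the following local form of Fu's nondegenerate auras.

\begin{definition}\label{D-aura}
Let $K\subset\R^d$ be compact. A d.c.\ function $f:\R^d\to[0,\infty)$ is an {\it aura for $A$ on $K$} if $A\cap K=\{f=0\}\cap K$ and, for some $\eta>0$, we have $|u|\geq\eta$ whenever $x\in K$, $0<f(x)<\eta$ and $u\in\partial^*f(x)$.
\end{definition}

If $c$ is a weakly regular value of $f=g-h$, then $\max(f-c,0)=\max(g-c,h)-h$ is an aura for $\{f\leq c\}$ on every $K$. Hence a locally WDC set has an aura on some ball around each of its points. The same is true of a {\it domain with d.c.\ boundary}, that is, a set given locally, in suitable orthonormal coordinates, by $x_d\leq\phi(x_1,\dots,x_{d-1})$ with $\phi$ d.c. Here $\max(x_d-\phi,0)$ is an aura with $\eta=1$.

\section{Legendrian and normal cycles}\label{S-cycles}

Our reference for currents is \cite{Fe}. Let $\alpha=\sum_in_i\,dx_i$ be the contact form on $\R^d\times\sph$, and let $\pi_1(x,n)=n$. An integral $(d-1)$-current $T$ in $\R^d\times\sph$ is a {\it Legendrian cycle} if $\partial T=0$ and $T(\alpha\wedge\phi)=0$ for all test forms $\phi$ of degree $d-2$. We orient $\sph$ as the boundary of the unit ball and denote its volume form by $\omega$. (The opposite orientation only replaces $T$ by $-T$ below.)

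Let $T$ be an integral $(d-1)$-current with compact support in $\R^d\times\sph$. Its slices $\langle T,\pi_1,n\rangle$ are finite signed measures, defined for almost all $n\in\sph$. Their masses are integrable in $n$, and
$$T(\psi\,\pi_1^\#\omega)=\int_{\sph}\langle T,\pi_1,n\rangle(\psi)\,\Ha^{d-1}(dn)$$
for smooth functions $\psi$, see \cite[\S4.3]{Fe}. Put
$$m_T(v,t)=\langle T,\pi_1,-v\rangle(H_{v,t}\times\sph).$$
By Fubini's theorem, for $\theta\in C_c^\infty(\sph\times\R)$,
\begin{equation}\label{weak}
\int\theta\,m_T\,d\Ha^d=T(\psi_\theta\,\pi_1^\#\omega),\qquad\text{where }\psi_\theta(x,n)=\int_{-x\cdot n}^\infty\theta(-n,t)\,dt.
\end{equation}

\begin{definition}[{\cite[Definition~4.2]{PR}}]
A Legendrian cycle $T$ is a {\it normal cycle} of a compact set $A\subset\R^d$ if, for almost all $(v,t)$,
\begin{gather}
\text{there is no $x$ with $(x,-v)\in\spt T$ and $x\cdot v=t$,}\label{touch}\\
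m_T(v,t)=\chi(A\cap H_{v,t}).\label{GB}
\end{gather}
\end{definition}

All cycles constructed below have compact support. Uniqueness of the normal cycle holds for arbitrary compact sets (\cite[Theorem~3.2]{Fu94} and \cite[Lemma~4.4]{PR}). We do not use it.

\section{Gradient graphs and tangent hyperplanes of d.c.\ functions}\label{S-est}

In this section $f=g-h$ with $g,h:\R^d\to\R$ convex, and $k=g+h$. The first lemma reduces the area bound to the classical one for convex functions, by a variant of the familiar inequality $|\det(P-Q)|\leq\det(P+Q)$ for positive semidefinite matrices.

\begin{lemma}\label{L-area}
For compact $K\subset\R^d$, the graphs of $\nabla f_j$ over $K$ have uniformly bounded $\Ha^d$ measure.
\end{lemma}

\begin{proof}
Let $M=D^2f_j(x)$ and $P=D^2k_j(x)$, so that $P\pm M$ are positive semidefinite. If $(I+iM)z=\lambda(I+P)z$ with $0\neq z\in\mathbb C^d$, then
$$|\lambda|\,z^*(I+P)z=|z^*z+i\,z^*Mz|\leq z^*(I+P)z.$$
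So all eigenvalues of $(I+P)^{-1}(I+iM)$ have modulus at most $1$, and
$$\sqrt{\det(I+M^2)}=|\det(I+iM)|\leq\det(I+P).$$
The left side is the Jacobian of $x\mapsto(x,\nabla f_j(x))$. The right side is the Jacobian of $x\mapsto x+\nabla k_j(x)$. The latter map is injective, as $k_j$ is convex, and it sends $K$ into a ball independent of $j$. Now integrate over $K$.
\end{proof}

\begin{remark}
Every minor of $M$ is bounded in absolute value by $\sqrt{\det(I+M^2)}$. So this also proves that d.c.\ functions are strongly approximable \cite[Theorem~1.1]{PR}.
\end{remark}

We identify an affine function $p$ on $\R^d$ with $(\nabla p,p(0))\in\R^{d+1}$. We call $p$ {\it tangent} to $f$ at $x$ if $p(x)=f(x)$ and $\nabla p\in\partial^*f(x)$.

\begin{lemma}\label{L-tangent}
The affine functions tangent to $f$ form a null set in $\R^{d+1}$.
\end{lemma}

\begin{proof}
It suffices to treat the set $E$ of those tangent at some point of a fixed closed ball $K$ of positive radius. Inequalities between functions are meant on $K$. Let $0<\eps<1$. By (C2), each $p\in E$ can be written as $p=a-b$, where $a$ and $b$ are affine functions supporting $g$ and $h$ at one and the same point of $K$. Put
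$$w_p=(g-a)+(h-b)+\eps.$$
The functions $w_p$ are bounded on $K$ uniformly in $p$ and $\eps$, and
$$k-w_p\text{ is affine},\qquad\min_Kw_p=\eps,\qquad|f-p|\leq w_p.$$
Consider two sets of affine functions $q$:
$$M_p=\{q:\ \tfrac12w_p\leq k-q\leq\tfrac32w_p\},\qquad W_p=\{q:\ |q-p|\leq4w_p\}.$$
The set $M_p$ is a translate of $\{q:\,|q|\leq\frac12w_p\}$. Hence $\Ha^{d+1}(W_p)=8^{d+1}\Ha^{d+1}(M_p)$, and for fixed $\eps$ these volumes are bounded away from zero.

Every $q\in M_p$ satisfies
$$|\nabla q|\leq L,\qquad\tfrac12\eps\leq\min_K(k-q)\leq\tfrac32\eps,$$
where $L$ is independent of $p$ and $\eps$, because $q$ is uniformly bounded on $K$. For given $\nabla q$, the second condition confines $q(0)$ to an interval of length $\eps$. So all the $M_p$ lie in one set of volume $C\eps$, where $C=\Ha^d(B(0,L))$. In particular, there is a finite maximal family $M_{p_1},\dots,M_{p_N}$ of pairwise disjoint ones.

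Let $p\in E$. By maximality there is $q\in M_p\cap M_{p_i}$ for some $i$. Then $w_p\leq2(k-q)\leq3w_{p_i}$, and so
$$|p-p_i|\leq|f-p|+|f-p_i|\leq4w_{p_i}.$$
Thus the sets $W_{p_i}$ cover $E$. Their total volume is at most $8^{d+1}C\eps$, and $\eps$ was arbitrary.
\end{proof}

Suppose now that $f\geq0$. We call $(v,t)$ {\it exceptional for $f$} if there are $x\in\R^d$ and $\lambda\neq0$ with $f(x)=\ell_{v,t}(x)=0$ and $\lambda v\in\partial^*f(x)$. The next deduction is that of \cite[Proposition~7.1]{PR}.

\begin{corollary}\label{C-exc}
The exceptional pairs of a nonnegative d.c.\ function form a null set.
\end{corollary}

\begin{proof}
With $x$ and $\lambda$ as above, $x$ is a minimum of $f$, so the convex set $\partial^*f(x)$ contains both $0$ and $\lambda v$. Hence $\mu\ell_{v,t}$ is tangent to $f$ for all $\mu$ between $0$ and $\lambda$. On the other hand, $(\mu,v,t)\mapsto\mu\ell_{v,t}$ is a local diffeomorphism for $\mu\neq0$. By Lemma~\ref{L-tangent} and Fubini's theorem, for almost all $(v,t)$ the function $\mu\ell_{v,t}$ is tangent only for a null set of $\mu$.
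\end{proof}

\section{Normal cycles of WDC sets}

Theorem~\ref{T1} is a special case of the following statement.

\begin{proposition}\label{P-main}
If a compact set $A$ has an aura $f$ on a compact set $K$ with $A\subset\intr K$, then $A$ has a normal cycle.
\end{proposition}

\begin{proof}
If $A=\emptyset$, take $T=0$. Otherwise, with $\eta$ from Definition~\ref{D-aura}, choose an open $U\supset A$ with $\overline U\subset K\cap\{f<\eta\}$, and $R$ with $\overline U\subset\intr B(0,R)$.

\smallskip
{\it Step 1: Normalization.} Let $\Gamma_j$ be the graph of $\nabla f_j$ over $\overline U$. By Fatou's lemma, the coarea formula and Lemma~\ref{L-area},
$$\int_0^\infty\liminf_j\Ha^{d-1}\{(x,u)\in\Gamma_j:\,|u|=s\}\,ds\leq\sup_j\Ha^d(\Gamma_j)<\infty.$$
So for almost all $s>0$ the integrand is finite and, by Sard's theorem, $s$ is a regular value of every $|\nabla f_j|$. Take such an $s$ small enough, replace $f$ by $f/s$ and pass to a subsequence. Then:
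\begin{enumerate}
\item[(a)] $|u|>1$ whenever $x\in\overline U\setminus A$ and $u\in\partial^*f(x)$;
\item[(b)] $f>2R+3$ on $\partial U$;
\item[(c)] $1$ is a regular value of each $|\nabla f_j|$, and the sets $\Lambda_j=\Gamma_j\cap(\R^d\times\sph)$ have uniformly bounded $\Ha^{d-1}$ measure.
\end{enumerate}
Consider the compact sets
$$D_j=\{x\in\overline U:\,|\nabla f_j(x)|\leq1\},\qquad\Lambda=\{(x,n)\in A\times\sph:\,n\in\partial^*f(x)\}.$$
By (a) and \eqref{moll}, every neighbourhood of $A$ contains $D_j$ for large $j$, and every neighbourhood of $\Lambda$ contains $\Lambda_j$ for large $j$. In particular $\sup_{D_j}|f_j|\to0$, and we may assume that $D_j\subset U$ for all $j$. Then $D_j$ is a compact smooth domain, and $G_j(x)=(x,\nabla f_j(x))$ maps $\partial D_j$ diffeomorphically onto $\Lambda_j$.

\smallskip
{\it Step 2: The cycle.} Give $\partial D_j$ the boundary orientation and put
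$$T_j(\phi)=\int_{\partial D_j}G_j^\#\phi.$$
These are integral cycles supported in $\overline U\times\sph$, and their masses are bounded by (c). By the compactness theorem \cite[4.2.17]{Fe}, after passing to a subsequence they converge weakly to an integral cycle $T$. We have $\spt T\subset\Lambda$, so \eqref{touch} follows from Corollary~\ref{C-exc}. Since $G_j^\#\alpha=df_j$, Stokes' theorem gives, for every test form $\phi$ of degree $d-2$,
$$|T_j(\alpha\wedge\phi)|=\Big|\int_{\partial D_j}f_j\,G_j^\#d\phi\Big|\leq\sup_{D_j}|f_j|\;\|d\phi\|_\infty\,\Ha^{d-1}(\Lambda_j)\to0.$$
Thus $T$ is Legendrian. It remains to prove \eqref{GB}.

\smallskip
{\it Step 3: A smooth model of $A\cap H_{v,t}$.} Let $\Omega$ be the set of $(v,t)\in\sph\times(-R,R)$ for which there is no $x$ with $(x,-v)\in\Lambda$ and $x\cdot v=t$. It is open, and by Corollary~\ref{C-exc} it has full measure in $\sph\times(-R,R)$. Fix a compact $Q\subset\Omega$. By compactness there is $\delta\in(0,1)$ such that
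$$|n+v|+|\ell_{v,t}(x)|>3\delta\qquad\text{for }(x,n)\in\Lambda,\ (v,t)\in Q.$$
Let $j$ be so large that the same holds with $\Lambda_j$ in place of $\Lambda$, that $|f_j-f|<\delta$ on $\overline U$, and that $|f_j|<\delta$ on $D_j$. For $(v,t)\in Q$ write $\ell=\ell_{v,t}$, and consider
$$F=f+\ell,\qquad F_j=f_j+\ell.$$
From now on all functions are restricted to $U$. Since $|\ell|<2R$ on $\overline U$, (b) shows that $\{f\leq2R\}$, $\{F\leq2\delta\}$ and $\{F_j\leq2\delta\}$ are compact.

By (a), Lemma~\ref{L-def} applies to $f$ with $a=0$, $b=2R$ and $c=1$. As $\ell$ is $1$-Lipschitz, \eqref{descent} gives $F\circ\Phi_s\leq F$. So $(\Phi_s)$ preserves the subset $\{F\leq0\}$ of $\{f\leq2R\}$ and deforms it onto $A\cap\{F\leq0\}=A\cap H_{v,t}$.

If $x$ is critical for $F$, then $(x,-v)\in\Lambda$ by (a), so $|F(x)|=|\ell(x)|>3\delta$. If $x$ is critical for $F_j$, then $(x,-v)\in\Lambda_j$, so $|\ell(x)|>3\delta$ and $|f_j(x)|<\delta$. Hence neither function has a critical value in $[-2\delta,2\delta]$, and
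\begin{equation}\label{sign}
\ell(x)\leq0\iff F_j(x)\leq-\delta\qquad\text{at critical points $x$ of $F_j$.}
\end{equation}
By Lemma~\ref{L-def}, the composition of any two consecutive inclusions in
$$\{F\leq-2\delta\}\subset\{F_j\leq-\delta\}\subset\{F\leq0\}\subset\{F_j\leq\delta\}$$
is a homotopy equivalence. So the middle inclusion has both a right and a left homotopy inverse, and is itself a homotopy equivalence. We conclude that
\begin{equation}\label{model}
\chi(A\cap H_{v,t})=\chi(\{F\leq0\})=\chi(\{F_j\leq-\delta\}).
\end{equation}

\smallskip
{\it Step 4: Counting critical points.} By Sard's theorem, for almost all $v$ the point $-v$ is a regular value of $\nabla f_j:\partial D_j\to\sph$. Take such a $v$ and a critical point $x$ of $F_j$. The range of $D^2f_j(x)=D^2F_j(x)$ contains $v^\perp$ and, by (c), a vector outside $v^\perp$. So $x$ is nondegenerate. Near $x$, the map $\nabla f_j$ is a diffeomorphism under which $D_j$ corresponds to the unit ball. Its restriction to $\partial D_j$ therefore has local degree $\sgn\det D^2F_j(x)$ at $x$. By the area formula, for almost all $v$ these local degrees are the multiplicities of the slice $\langle T_j,\pi_1,-v\rangle$. Using \eqref{sign}, Morse's formula for the Euler characteristic \cite[\S\S3,\,5]{Mi} and \eqref{model}, we get
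$$m_{T_j}(v,t)=\sum_{\substack{\nabla F_j(x)=0\\ F_j(x)\leq-\delta}}\sgn\det D^2F_j(x)=\chi(\{F_j\leq-\delta\})=\chi(A\cap H_{v,t})$$
for almost all $(v,t)\in Q$.

This holds for all large $j$, and $m_{T_j}\to m_T$ as distributions by \eqref{weak}. As $Q\subset\Omega$ was arbitrary, \eqref{GB} holds for almost all $(v,t)$ with $|t|<R$. Finally, $A\subset B(0,R_0)$ for some $R_0<R$, and $\spt T\subset A\times\sph$. So both sides of \eqref{GB} are constant in $t$ on $(R_0,\infty)$ and on $(-\infty,-R_0)$, which settles the remaining $t$.
\end{proof}

\section{Locally WDC sets}

We pass to the local case by cutting and inclusion--exclusion, as is done with balls in \cite[Section~3]{Po}. The lemma below is a version of \cite[Proposition~7.3]{PR}, with the corrected argument of \cite[Section~2.3]{PRZ}.

\begin{lemma}\label{L-cut}
Let $f$ be an aura for $A$ on $K$, and suppose that $(v,t)$ is not exceptional for $f$. Let $\psi$ be one of $\max(\ell_{v,t},0)$, $\max(-\ell_{v,t},0)$ and $|\ell_{v,t}|$. Then $f+\psi$ is an aura for $A\cap\{\psi=0\}$ on $K$.
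\end{lemma}

\begin{proof}
If not, there are $x_i\in K$, $u_i\in\partial^*f(x_i)$ and $\lambda_iv\in\partial^*\psi(x_i)$ with $0<(f+\psi)(x_i)\to0$ and $u_i+\lambda_iv\to0$. We may assume that $x_i\to x$ and $\lambda_i\to\lambda$. Then $f(x)=\psi(x)=0$, $-\lambda v\in\partial^*f(x)$ and $\lambda v\in\partial^*\psi(x)$. For large $i$, either $\psi(x_i)>0$ and $|\lambda_i|=1$, or $0<f(x_i)<\eta$ and $|u_i|\geq\eta$. Hence $\lambda\neq0$. So $\psi$ does not vanish identically near $x$, which forces $\ell_{v,t}(x)=0$. Thus $(v,t)$ is exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Section~\ref{S-WDC}, the given compact set $A$ is covered by the interiors of closed balls $K_1,\dots,K_N$, on each of which it has an aura. Let $r$ be a Lebesgue number of this cover. Let $\mathcal F$ be the family of compact subsets of $A$ that have an aura on every $K_i$; it contains $A$. By Proposition~\ref{P-main}, the members of $\mathcal F$ with diameter less than $r$ have normal cycles.

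Let $B\in\mathcal F$. By Corollary~\ref{C-exc} and Lemma~\ref{L-cut}, for almost all $(v,t)$ the three pieces
$$B^-=B\cap\{\ell_{v,t}\leq0\},\qquad B^+=B\cap\{\ell_{v,t}\geq0\},\qquad B^0=B^-\cap B^+$$
belong to $\mathcal F$. If they have normal cycles $T^-,T^+,T^0$, then $T^-+T^+-T^0$ is a normal cycle of $B$. Indeed, it is a Legendrian cycle, it satisfies \eqref{touch} because its support lies in the union of the three supports, and it satisfies \eqref{GB} by the additivity of $\chi$.

If $B$ has width $w>0$ in a coordinate direction, we can take the cutting hyperplane so close to the one halving this width that all three pieces have width at most $2w/3$ in that direction. Start from $A$ and cut all pieces in this way, going through the coordinate directions cyclically. After finitely many rounds all pieces have diameter less than $r$. Undoing the cuts one at a time gives a normal cycle of $A$.
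\end{proof}

\begin{remark}\label{R-ENR}
In Step~3 above, Lemma~\ref{L-def} retracts the neighbourhood $\{F\leq\delta\}$ of $A\cap H_{v,t}$ onto $\{F\leq0\}$, and then onto $A\cap H_{v,t}$. A union of two compact neighbourhood retracts whose intersection is a neighbourhood retract is again one \cite[Chapter~IV]{Bo}. So in both theorems $A\cap H_{v,t}$ is a Euclidean neighbourhood retract for almost all $(v,t)$, and its \v Cech and singular Euler characteristics agree.
\end{remark}

\end{document}
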